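\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An Exact Distribution-Free Test for \\ the Average Mean of Nonnegative Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\ldots,X_n$ be independent nonnegative random variables with arbitrary laws, and let $\mu$ be the average of their means. Gaffke's statistic is a $p$-value for the hypothesis that every mean is at most $1$ \citep{VlassisThomas}, but not for the hypothesis $\mu\le1$. We prove that it becomes valid for $\mu\le1$, at every sample size and every level below $1/2$, once the three largest observations are replaced by zero. We also prove that, with the two largest observations replaced by zero, the normal-approximation lower confidence bound for $\mu$ is valid in finite samples after an explicit correction of order $1/n$. Neither result requires an upper bound on the data, a second moment, or a tuning parameter. Under a Lindeberg condition, both bounds agree to first order with the usual asymptotic one.
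\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X_1,\ldots,X_n$, $n\ge4$, be nonnegative random variables with finite means $m_1,\ldots,m_n$, and put $\mu=\frac1n\sum_i m_i$. We want to test $H_0:\mu\le1$ in finite samples or, equivalently after rescaling, to bound $\mu$ from below. The individual means are unknown and unrestricted. This is the form that inference takes when each observation belongs to its own stratum, experimental unit, or design point: a population total, an average treatment effect, and a fixed-design regression coefficient are sums of expectations, with one observation available for each term. The main case is that of independent variables, but we use only that
\begin{equation}
    \label{eq:loo}
    \Ee[X_i\mid X_{-i}]=m_i\quad\text{almost surely, for every }i,
\end{equation}
where $X_{-i}=(X_j)_{j\ne i}$.

For $x\in[0,\infty)^n$, the statistic of \citet{Gaffke} is
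\begin{equation}
    \label{eq:K}
    K(x)=\Pp\Big\{\textstyle\sum_{i=1}^n x_iD_i\le1\Big\}
    =\Pp\Big\{\textstyle\sum_{i=1}^n (x_i-1)E_i\le E_0\Big\},
\end{equation}
with $(D_0,\ldots,D_n)\sim\Dir(1,\ldots,1)$ and $E_0,\ldots,E_n$ independent unit exponentials. Write $x^{[k]}$ for $x$ with its $k$ largest coordinates replaced by zero. All our statistics are symmetric, so ties may be broken arbitrarily.

\begin{theorem}
    \label{thm:main}
    If $X_1,\ldots,X_n$ are nonnegative, satisfy \eqref{eq:loo}, and have $\mu\le1$, then $\Pp\{K(X^{[3]})\le\alpha\}\le\alpha$ for every $0<\alpha<1/2$.
\end{theorem}

Thus, if $G_\alpha(x)$ denotes the $\alpha$-quantile of $\sum_i x_iD_i$, then $\mu\ge G_\alpha(X^{[3]})$ with probability at least $1-\alpha$, whatever the value of $\mu$. The theorem is false without trimming, and it is false for $\alpha>1/2$ (Remark~\ref{rem:limits}). Our second bound is in closed form. Let $\Phi$ be the standard normal distribution function.

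\begin{theorem}
    \label{thm:normal}
    Let $X_1,\ldots,X_n$ be nonnegative and satisfy \eqref{eq:loo}, and set $\widehat\mu=\frac1n\sum_iX^{[2]}_i$ and $\widehat\sigma^2=\frac1n\sum_i(X^{[2]}_i-\widehat\mu)^2$. For every $z>0$, with probability at least $\Phi(z)$,
    \begin{equation}
        \label{eq:normal}
        \mu\ \ge\ \widehat\mu-\frac{z\,\widehat\sigma}{\sqrt n}-\max\Big\{1,\frac{z^2}2\Big\}\,\frac{\widehat\mu}{n}.
    \end{equation}
\end{theorem}

\citet{VlassisThomas} proved Gaffke's conjecture that $K(X)$ is a $p$-value for independent variables with $\max_im_i\le1$. Their theorem led to proofs of Feige's conjecture \citep{FuEtAl,NieWei}, and \citet{MingEtAl} showed that the resulting interval is asymptotically efficient for i.i.d.\ bounded data. When the means differ, however, it gives a lower confidence bound only for the largest of them. The exact and efficient intervals of \citet{RomanoWolf}, \citet{AusternMackey}, and \citet{MartinezRamdas} concern bounded data with a common mean. For the average mean, the classical result is the theorem of \citet{Hoeffding56} that binomial tails dominate those of a sum of unequal Bernoulli variables. It makes the binomial test valid, up to a small modification, for the average success probability \citep{MattnerTasto}. For general bounded variables one can use concentration inequalities \citep{Hoeffding63,MaurerPontil,GossnerSchlag}, but these lose a constant factor in width: the empirical Bernstein bound of \citet{MaurerPontil} has the multiplier $2.72$ at level $0.05$, where \eqref{eq:normal} has $1.645$. Theorem~\ref{thm:main} carries the statistical content of Hoeffding's theorem from Bernoulli variables to all nonnegative laws, at the cost of three observations.

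\paragraph{Proof outline.}

Both theorems follow from the validity of a single statistic $\Omega$, which plays the role of the odds $p/(1-p)$ of a $p$-value. We prove this validity in Section~\ref{sec:twotilts}, deferring a deterministic lemma to Section~\ref{sec:local}. Section~\ref{sec:reduction} shows that $\Omega$ rejects whenever either of the two procedures above does, and Section~\ref{sec:scope} treats efficiency and applications.

Let $A$ be the rejection set of $\Omega$; it is upward closed. We move the law of the data along two paths indexed by $t\ge0$. The upward path reweights each observation by $1+tx$, and it can add at most $1-\Pp(A)$ to the mass of $A$. The downward path reweights by $(1+tx)e^{-2tx}$, and it removes all of the mass $\Pp(A)$. Both rates of change are controlled by sums over coordinates, with the same nonnegative coefficients. Term by term, the downward total is at most $\alpha/(1-\alpha)$ times the upward total, and this gives $\Pp(A)\le\alpha$. Each term leaves out its own coordinate, which accounts for one trimmed observation. Each term also carries a loss equal to the mean of that coordinate. We pay for this loss by leaving the variable with the largest mean out of both paths, which accounts for the second.

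The upward weights are the usual betting products for a nonnegative mean \citep{WangZhao,Gaffke}, and differentiating the probability of an increasing event coordinate by coordinate is familiar from percolation \citep{Russo}. Leave-one-out duality for tests of a nonnegative mean is developed by \citet{ZhuDuchi}. The downward path and the removal of the largest mean are what allow us to handle unequal means. We do not use the theorem of \citet{VlassisThomas}.

\section{The odds statistic, two tilts, and validity}
\label{sec:twotilts}

For $x\in[0,\infty)^n$ with order statistics $x_{(1)}\le\cdots\le x_{(n)}$, let
\begin{equation}
    \label{eq:sw}
    s(x)=\sum_{j=1}^{n-2}x_{(j)}-n,
    \qquad
    w_x(t)=\frac{1}{(1+t)^{n}}\prod_{j=1}^{n-2}(1+tx_{(j)}),
    \quad t\ge0.
\end{equation}
Since $w_x(t)=O(t^{-2})$, we may define, with $s^+=\max\{s,0\}$,
\begin{equation}
    \label{eq:Omega}
    \Omega(x)=\frac{\int_0^\infty e^{-2ts^+(x)}\,w_x(t)\,dt}{\int_0^\infty w_x(t)\,dt}.
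\end{equation}
The function $\Omega$ is continuous, takes values in $(0,1]$, and is less than $1$ exactly when $s(x)>0$.

\begin{lemma}[Monotonicity]
    \label{lem:mono}
    Let $f,g$ be positive integrable functions on an interval, with $f/g$ nondecreasing, and let $\phi$ be bounded and nonincreasing. Then
    \begin{equation}
        \label{eq:cheb}
        \frac{\int\phi f}{\int f}\le\frac{\int\phi g}{\int g}.
    \end{equation}
    Consequently, $\Omega$ is nonincreasing in each coordinate.
\end{lemma}
\begin{proof}
    For \eqref{eq:cheb}, integrate $(\phi(t)-\phi(u))(f(t)g(u)-f(u)g(t))\le0$ over $t$ and $u$. Raising a coordinate of $x$ lowers no order statistic, and $(1+tb)/(1+ta)$ is nondecreasing in $t$ when $b\ge a\ge0$. Hence $w_x$ is multiplied by a nondecreasing function, while $s^+(x)$ does not decrease. Neither change increases \eqref{eq:Omega}.
\end{proof}

Fix nonnegative numbers $m_1,\ldots,m_n$ with $\sum_im_i\le n$, labeled so that $m_n$ is the largest. The \emph{upward tilt} and the \emph{downward tilt} involve only the first $n-1$ coordinates:
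\begin{equation}
    \label{eq:tilts}
    \Lambda_t=\prod_{j<n}\frac{1+tx_j}{1+tm_j},
    \qquad
    \Gamma_t=\Lambda_t\,e^{-2t\Delta},
    \qquad
    \Delta=\sum_{j<n}(x_j-m_j).
\end{equation}
Both equal $1$ at $t=0$. For $i<n$, put $\Delta_i=\Delta-(x_i-m_i)$ and define the \emph{rates}
\begin{equation}
    \label{eq:rates}
    R_i(t)=\frac1{(1+tm_i)^2}\prod_{j<n,\ j\ne i}\frac{1+tx_j}{1+tm_j},
    \qquad
    \widetilde R_i(t)=\bigl(2(1+tm_i)^2-1\bigr)\,e^{-2t\Delta_i}\,R_i(t).
\end{equation}
They are positive and do not depend on $x_i$. The product rule gives
\begin{equation}
    \label{eq:up}
    \partial_t\Lambda_t=\sum_{i<n}(x_i-m_i)\,R_i(t).
\end{equation}
Lemma~\ref{lem:local} supplies the matching bound for the downward tilt,
\begin{equation}
    \label{eq:down}
    -\partial_t\Gamma_t\le\sum_{i<n}(x_i-m_i)\,\widetilde R_i(t),
\end{equation}
and a comparison of the integrated rates,
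\begin{equation}
    \label{eq:compare}
    \int_0^\infty\widetilde R_i(t)\,dt\le\Omega(x)\int_0^\infty R_i(t)\,dt
    \qquad\text{whenever }s(x)>0.
\end{equation}
These two facts imply the validity of $\Omega$.

\begin{proposition}[Validity of the odds]
    \label{prop:odds}
    If $X_1,\ldots,X_n$ are nonnegative, satisfy \eqref{eq:loo}, and have $\mu\le1$, then
    \begin{equation}
        \label{eq:odds}
        \Pp\Big\{\Omega(X)\le\frac{\alpha}{1-\alpha}\Big\}\le\alpha,
        \qquad 0<\alpha<\tfrac12.
    \end{equation}
\end{proposition}
\begin{proof}
    Relabel so that $m_n$ is the largest mean, and evaluate \eqref{eq:tilts} and \eqref{eq:rates} at $x=X$. Successive conditioning in \eqref{eq:loo} gives $\Ee\prod_{j\in J}X_j=\prod_{j\in J}m_j$ for every set $J$ of indices. Hence $\Ee\Lambda_t=1$, and $\prod_j(1+X_j)$ is integrable. For $t$ in a bounded interval, a constant multiple of this product dominates $\Lambda_t$, $\Gamma_t$, and each summand in \eqref{eq:up} and \eqref{eq:down}, which justifies the interchanges below.

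    Let $c=\alpha/(1-\alpha)<1$, $A=\{x:\Omega(x)\le c\}$, and $p=\Pp\{X\in A\}$. For $i<n$, define
    \begin{equation}
        \pi_i=\Ee\bigl[\one_A(X)\,(X_i-m_i)\mid X_{-i}\bigr].
    \end{equation}
    Let $X^i$ be $X$ with its $i$th coordinate set to $m_i$. The set $A$ is upward closed by Lemma~\ref{lem:mono}, so $(\one_A(X)-\one_A(X^i))(X_i-m_i)\ge0$. By \eqref{eq:loo}, the term $\one_A(X^i)(X_i-m_i)$ has conditional mean zero given $X_{-i}$. Therefore $\pi_i\ge0$.

    Multiply \eqref{eq:up} and \eqref{eq:down} by $\one_A(X)$, integrate over $[0,\tau]$, and take expectations. The rates with index $i$ are functions of $X_{-i}$, so
    \begin{align}
        \sum_{i<n}\Ee\Big[\pi_i\int_0^\tau R_i\Big]&=\Ee[\one_A(X)\Lambda_\tau]-p\le1-p,
        \label{eq:gain}\\
        \sum_{i<n}\Ee\Big[\pi_i\int_0^\tau\widetilde R_i\Big]&\ge p-\Ee[\one_A(X)\Gamma_\tau].
        \label{eq:loss}
    \end{align}
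    On $A$ we have $\Delta\ge s(X)>0$. Moreover, $X_j=0$ almost surely if $m_j=0$, so $\Lambda_\tau$ is bounded, uniformly in $\tau$, by the integrable variable $\prod_{j:\,m_j>0}(1+X_j/m_j)$. By dominated convergence, $\Ee[\one_A(X)\Gamma_\tau]\to0$ as $\tau\to\infty$.

    By \eqref{eq:compare}, the event $\{\int_0^\infty\widetilde R_i\le c\int_0^\infty R_i\}$ contains $\{X\in A\}$. It is determined by $X_{-i}$, so $\pi_i$ vanishes almost surely outside it. Letting $\tau\to\infty$ in \eqref{eq:gain} and \eqref{eq:loss} by monotone convergence, with $0\cdot\infty=0$, we obtain
    \begin{equation}
        p\le\sum_{i<n}\Ee\Big[\pi_i\int_0^\infty\widetilde R_i\Big]
        \le c\sum_{i<n}\Ee\Big[\pi_i\int_0^\infty R_i\Big]\le c\,(1-p).
    \end{equation}
    Thus $p\le c/(1+c)=\alpha$.
\end{proof}

\begin{remark}
    The statistic $\Omega/(1+\Omega)$ can itself be used as a $p$-value at levels below $1/2$. It takes two one-dimensional integrals to compute, and by Section~\ref{sec:reduction} it is at least as powerful as the procedures of both theorems. Letting $\alpha\uparrow1/2$ in \eqref{eq:odds} also shows that the sum without its two largest terms exceeds the mean of the full sum with probability at most $1/2$.
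\end{remark}

\section{Proof of the local comparison lemma}
\label{sec:local}

It remains to prove \eqref{eq:down} and \eqref{eq:compare}. The downward tilt is the product over $j<n$ of the factors $\rho_t(x_j,m_j)$, where
\begin{equation}
    \rho_t(x,m)=\frac{1+tx}{1+tm}\,e^{-2t(x-m)}.
\end{equation}
Unlike the factors of $\Lambda_t$, these are not affine in $x$. Their rate of decrease, however, lies below its tangent line at $x=m$.

\begin{lemma}[Tangent inequality]
    \label{lem:tangent}
    For all $x,m,t\ge0$,
    \begin{equation}
        \label{eq:tangent}
        -\partial_t\rho_t(x,m)\le(x-m)\Big(2-\frac1{(1+tm)^2}\Big).
    \end{equation}
\end{lemma}
\begin{proof}
    Put $y=x-m\ge-m$ and $r=1/(1+tm)\in(0,1]$. Then $\rho_t=(1+try)e^{-2ty}$ and $\partial_t(tr)=r^2$, so
    \begin{equation}
        -\partial_t\rho_t=y\,\varphi(y),
        \qquad
        \varphi(y)=(2-r^2+2try)\,e^{-2ty}.
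    \end{equation}
    Since $trm=1-r$, for $y\ge-m$ we have $2-r^2+2try\ge2r-r^2\ge r$. Therefore
    \begin{equation}
        \varphi'(y)=2t\,e^{-2ty}\,\bigl[r-(2-r^2+2try)\bigr]\le0.
    \end{equation}
    So $\varphi$ is nonincreasing on $[-m,\infty)$, and $y\varphi(y)\le y\varphi(0)$ for either sign of $y$. This is \eqref{eq:tangent}.
\end{proof}

\begin{lemma}[Local comparison]
    \label{lem:local}
    Let $m_1,\ldots,m_n\ge0$ satisfy $\sum_jm_j\le n$ and $m_n=\max_jm_j$, and let $x\in[0,\infty)^n$. Then \eqref{eq:down} holds for all $t\ge0$, and \eqref{eq:compare} holds for all $i<n$.
\end{lemma}
\begin{proof}
    Differentiate $\Gamma_t$ by the product rule and apply \eqref{eq:tangent} to the differentiated factor; the other factors are positive. This gives \eqref{eq:down}, because
    \begin{equation}
        \Big(2-\frac1{(1+tm_i)^2}\Big)\prod_{j<n,\ j\ne i}\rho_t(x_j,m_j)=\widetilde R_i(t).
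    \end{equation}

    Now let $s(x)>0$, fix $i<n$, and put $J=\{1,\ldots,n-1\}\setminus\{i\}$. We may assume $\int_0^\infty R_i<\infty$. Define $m'_j=m_j$ for $j<n$ and $m'_n=m_i$. Since $m_i\le m_n$,
    \begin{equation}
        \label{eq:budget}
        \sum_{j=1}^nm'_j\le n.
    \end{equation}
    This is why the largest mean was left out of the tilts. The set $J$ has $n-2$ elements, so the $\ell$th smallest of the values $x_j$, $j\in J$, is at least $x_{(\ell)}$. In particular,
    \begin{equation}
        \Delta_i-2m_i=\sum_{j\in J}x_j-\sum_{j=1}^nm'_j\ge s(x).
    \end{equation}
    Together with $2(1+u)^2-1\le e^{4u}$ for $u\ge0$, this yields
    \begin{equation}
        \label{eq:ratio}
        \widetilde R_i(t)\le e^{-2ts(x)}R_i(t).
    \end{equation}

    Next write
    \begin{equation}
        \frac{R_i(t)}{w_x(t)}
        =\frac{\prod_{j\in J}(1+tx_j)}{\prod_{\ell=1}^{n-2}(1+tx_{(\ell)})}
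        \cdot\frac{(1+t)^n}{\prod_{j=1}^n(1+tm'_j)}.
    \end{equation}
    The first fraction is nondecreasing in $t$, as one sees by pairing its factors in sorted order. The logarithmic derivative of the second is
    \begin{equation}
        \frac n{1+t}-\sum_{j=1}^n\frac{m'_j}{1+tm'_j},
    \end{equation}
    which is nonnegative by \eqref{eq:budget}, since $m\mapsto m/(1+tm)$ is increasing and concave. Thus $R_i/w_x$ is nondecreasing. By \eqref{eq:ratio} and \eqref{eq:cheb},
    \begin{equation}
        \frac{\int_0^\infty\widetilde R_i}{\int_0^\infty R_i}
        \le\frac{\int_0^\infty e^{-2ts(x)}R_i(t)\,dt}{\int_0^\infty R_i(t)\,dt}
        \le\frac{\int_0^\infty e^{-2ts(x)}w_x(t)\,dt}{\int_0^\infty w_x(t)\,dt}
        =\Omega(x),
    \end{equation}
    which is \eqref{eq:compare}.
\end{proof}

\section{Reduction of the two theorems to the odds statistic}
\label{sec:reduction}

Each theorem now follows from a deterministic upper bound on $\Omega$. For Gaffke's statistic, we tilt the exponential weights in \eqref{eq:K} and then reflect the tilting parameter. The Jacobian of the reflection accounts for the third trimmed observation.

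\begin{lemma}[Dirichlet bound]
    \label{lem:dirichlet}
    For every $x\in[0,\infty)^n$, we have $K(x^{[3]})\ge\Omega(x)/(1+\Omega(x))$.
\end{lemma}
\begin{proof}
    Write $K=K(x^{[3]})$, $y_0=-1$, and $y_j=x^{[3]}_j-1$ for $1\le j\le n$. We may assume $K<1$, so that $b=\max_jy_j=x_{(n-3)}-1$ is positive. For $-1/b<\lambda<1$, put $r_j=1+\lambda y_j>0$ and
    \begin{equation}
        L(\lambda)=\prod_{j=1}^nr_j,
        \qquad
        H(\lambda)=\Pp\Big\{\textstyle\sum_{j=0}^ny_jE_j/r_j\le0\Big\}.
    \end{equation}
    Then $H(0)=K$. As $\lambda\downarrow-1/b$, the coefficients $y_j/r_j$ with $y_j=b$ tend to $+\infty$ and the others stay bounded, so $H(\lambda)\to0$. Similarly, $H(\lambda)\to1$ as $\lambda\uparrow1$.

    The value $H(\lambda)$ is the integral of $p_\lambda(u)=\prod_{j=0}^nr_je^{-r_ju_j}$ over the cone $\{u\in[0,\infty)^{n+1}:y\cdot u\le0\}$, and
    \begin{equation}
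        \partial_\lambda p_\lambda=\sum_{j=0}^n\frac{y_j}{r_j}\,\partial_{u_j}(u_jp_\lambda).
    \end{equation}
    Apply the divergence theorem. The vector field on the right decays exponentially and has no flux through the coordinate faces. On the remaining face $F=\{u\ge0:y\cdot u=0\}$, the outward normal is $y/\|y\|$, and $p_\lambda(u)=(1-\lambda)L(\lambda)\,p_0(u)$. Hence
    \begin{equation}
        H'(\lambda)=L(\lambda)\,h(\lambda),
        \qquad
        h(\lambda)=\sum_{j=0}^nc_j\,\frac{1-\lambda}{1+\lambda y_j},
        \qquad
        c_j=\frac{y_j^2}{\|y\|}\int_Fu_j\,p_0(u)\,d\sigma(u)\ge0,
    \end{equation}
    where $\sigma$ is surface measure. Since every $y_j\ge-1$, the function $h$ is nonincreasing. Integrating $H'$ on each side of zero gives $K\ge h(0)\int_{-1/b}^0L$ and $0<1-K\le h(0)\int_0^1L$, so
    \begin{equation}
        \label{eq:Kodds}
        \frac K{1-K}\ge\frac{\int_{-1/b}^0L}{\int_0^1L}.
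    \end{equation}

    For $0\le\lambda<1$, let $\tilde\lambda=\lambda/(1+b\lambda)\in[0,1/b)$. For every $v\in[-1,b]$,
    \begin{equation}
        \label{eq:reflect}
        (1-\tilde\lambda v)\,e^{\tilde\lambda v}\ge(1+\lambda v)\,e^{-\lambda v}.
    \end{equation}
    Indeed, both sides equal $1$ at $\lambda=0$, and their logarithmic derivatives in $\lambda$ satisfy
    \begin{equation}
        -\frac{\lambda v^2}{(1+b\lambda)^2\,(1+\lambda(b-v))}\ge-\frac{\lambda v^2}{1+\lambda v}.
    \end{equation}
    The trapezoid bound $2\log(1+u)\le u+u/(1+u)$, $u\ge0$, gives $d\tilde\lambda/d\lambda=(1+b\lambda)^{-2}\ge e^{-(\lambda+\tilde\lambda)b}$. Also, $b+\sum_{j=1}^ny_j\le s(x)$, because $b\le x_{(n-2)}$. Multiplying \eqref{eq:reflect} over $v=y_1,\ldots,y_n$, we therefore get
    \begin{equation}
        L(-\tilde\lambda)\,\frac{d\tilde\lambda}{d\lambda}
        \ge L(\lambda)\,e^{-(\lambda+\tilde\lambda)s(x)}
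        \ge L(\lambda)\,e^{-2ts^+(x)},
        \qquad t=\frac\lambda{1-\lambda}.
    \end{equation}
    In the variable $t$ we have $L(\lambda)\,d\lambda=g(t)\,dt$, where $g(t)=(1+t)^{-n-2}\prod_{j=1}^{n-3}(1+tx_{(j)})$. The ratio $w_x/g=(1+t)^2(1+tx_{(n-2)})$ is nondecreasing, so \eqref{eq:Kodds} and \eqref{eq:cheb} give
    \begin{equation}
        \frac K{1-K}\ge\frac{\int_0^\infty e^{-2ts^+(x)}g(t)\,dt}{\int_0^\infty g(t)\,dt}\ge\Omega(x).
    \end{equation}
    This is equivalent to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Lemma~\ref{lem:dirichlet}, $K(X^{[3]})\le\alpha$ implies $\Omega(X)\le\alpha/(1-\alpha)$. Apply Proposition~\ref{prop:odds}.
\end{proof}

For the closed form, we compare $w_x$ with a gamma kernel that depends only on the mean and variance of the trimmed sample.

\begin{lemma}[Normal bound]
    \label{lem:normal}
    Let $z>0$, and let $\widehat\mu$ and $\widehat\sigma$ be computed from $x^{[2]}$. If the right side of \eqref{eq:normal} exceeds $1$, then $\Omega(x)\le(1-\Phi(z))/\Phi(z)$.
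\end{lemma}
\begin{proof}
    Here $\widehat\mu>1$ and $s(x)=n(\widehat\mu-1)$. With $S=s(x)/\widehat\mu$ and $Q=n\widehat\sigma^2/\widehat\mu^2$, the hypothesis reads
    \begin{equation}
        \label{eq:SQ}
        S>z\sqrt Q+\max\{1,z^2/2\}.
    \end{equation}
    The numbers $y_j=x_{(j)}/\widehat\mu-1$, $1\le j\le n-2$, satisfy $y_j\ge-1$, $\sum_jy_j=2$, and $\sum_jy_j^2=Q-2$. Substitute $v=\widehat\mu t/(1+\widehat\mu t)\in[0,1)$. Then $ts(x)=Sv/(1-v)$, and $w_x(t)\,dt$ is a constant multiple of $f(v)\,dv$, where
    \begin{equation}
        f(v)=(1-vS/n)^{-n}\prod_{j=1}^{n-2}(1+vy_j).
    \end{equation}
    Let $g(v)=e^{(S+Q)v}(1-v)^{Q-1}$. Since $y/(1+vy)\ge y-y^2v/(1-v)$ for $y\ge-1$,
    \begin{equation}
        (\log f)'\ge S+2-(Q-2)\frac v{1-v}\ge S+1-(Q-1)\frac v{1-v}=(\log g)'.
    \end{equation}
    By \eqref{eq:cheb}, $\Omega(x)\le I_1/I_0$, where $I_1=\int_0^1e^{-2Sv/(1-v)}g(v)\,dv$ and $I_0=\int_0^1g(v)\,dv$.

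    Use $\log(1-v)\le-v-v^2/2$ and $v/(1-v)\ge v+v^2$. The logarithm of the integrand of $I_1$ is at most $-(S-1)v-(Q-1+4S)v^2/2$, which by \eqref{eq:SQ} is at most $-z\sqrt Q\,v-Qv^2/2$. Hence
    \begin{equation}
        \label{eq:I1}
        I_1\le\sqrt{2\pi/Q}\;e^{z^2/2}\,(1-\Phi(z)).
    \end{equation}

    With $B=S+Q$, the substitution $u=B(1-v)$ gives $I_0=e^BB^{-Q}\int_0^Bu^{Q-1}e^{-u}\,du$. We bound this by a known comparison between gamma and normal tails \citep{Harremoes}, whose short proof we include. For $u\ge Q$, define $r=r(u)\ge0$ by $r^2/2=u-Q-Q\log(u/Q)$. Then $u^Qe^{-u}=Q^Qe^{-Q}e^{-r^2/2}$ and $r\le(u-Q)/\sqrt Q$, so
    \begin{equation}
        \label{eq:dudr}
        \frac{du}u=\frac{r\,dr}{u-Q}\le\frac{dr}{\sqrt Q}.
    \end{equation}
    Put $r_B=r(B)$ and $C=\sqrt{2\pi/Q}\,Q^Qe^{-Q}$. By \eqref{eq:dudr}, $\int_B^\infty u^{Q-1}e^{-u}\,du\le C(1-\Phi(r_B))$, while Stirling's inequality gives $\int_0^\infty u^{Q-1}e^{-u}\,du\ge C$. Subtracting,
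    \begin{equation}
        \label{eq:I0}
        I_0\ge\sqrt{2\pi/Q}\;e^{r_B^2/2}\,\Phi(r_B).
    \end{equation}
    Integrating \eqref{eq:dudr} also gives $\log(B/Q)\le r_B/\sqrt Q$, that is, $S\le r_B\sqrt Q+r_B^2/2$. By \eqref{eq:SQ}, $r_B>z$, and the claim follows from \eqref{eq:I1} and \eqref{eq:I0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
    If $\mu=0$, all the variables vanish almost surely and \eqref{eq:normal} holds. Otherwise, rescale so that $\mu=1$. By Lemma~\ref{lem:normal}, failure of \eqref{eq:normal} implies $\Omega(X)\le\alpha/(1-\alpha)$ with $\alpha=1-\Phi(z)<1/2$, and Proposition~\ref{prop:odds} applies.
\end{proof}

\section{Efficiency, limits, and applications}
\label{sec:scope}

We first show that trimming has no first-order cost under the usual conditions for a normal approximation.

\begin{proposition}[First-order efficiency]
    \label{prop:efficient}
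    Consider a triangular array of nonnegative variables with independent entries $X_1,\ldots,X_n$ in row $n$. Let $\mu_n$ be their average mean, $\bar X$ their sample mean, and $B_n^2=\sum_i\Ee(X_i-\mu_n)^2\in(0,\infty)$. Suppose that $\mu_n/B_n\to0$ and that, for every $\varepsilon>0$,
    \begin{equation}
        \label{eq:lindeberg}
        B_n^{-2}\sum_i\Ee\bigl[(X_i-\mu_n)^2\,\one_{\{|X_i-\mu_n|>\varepsilon B_n\}}\bigr]\to0.
    \end{equation}
    For fixed $z>0$ and $\alpha=1-\Phi(z)$, both $G_\alpha(X^{[3]})$ and the right side of \eqref{eq:normal} equal $\bar X-(z+o_P(1))B_n/n$.
\end{proposition}
\begin{proof}
    Truncation and Chebyshev's inequality show, by \eqref{eq:lindeberg}, that $\max_i|X_i-\mu_n|=o_P(B_n)$ and $\sum_i(X_i-\mu_n)^2=(1+o_P(1))B_n^2$. Also, $\bar X-\mu_n=O_P(B_n/n)$. Since $\mu_n=o(B_n)$, replacing up to three observations by zero changes the sum by $o_P(B_n)$ and the sum of squares about $\mu_n$ by $o_P(B_n^2)$. Moving the center by $O_P(B_n/n)$ likewise changes the sum of squares by $o_P(B_n^2)$. This proves the claim for \eqref{eq:normal}.

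    For $G_\alpha$, fix a real $u$, and put $\theta=\bar X-uB_n/n$ and $X_0^{[3]}=0$. The event $\sum_iX_i^{[3]}D_i\le\theta$ is the event $\sum_{i=0}^n(X_i^{[3]}-\theta)E_i\le0$, if we take $D_i=E_i/\sum_jE_j$. Given $X$, the last sum has mean $(u+o_P(1))B_n$, variance $(1+o_P(1))B_n^2$, and coefficients that are uniformly $o_P(B_n)$. By the Berry--Esseen theorem, the conditional probability of the event tends in probability to $1-\Phi(u)$. Taking $u$ on either side of $z$ completes the proof.
\end{proof}

For i.i.d.\ data with variance $\sigma^2\in(0,\infty)$, the conditions hold with $B_n=\sigma\sqrt n$, so both bounds match the normal-approximation bound with known variance. In general, $B_n^2=\sum_i\Var X_i+\sum_i(m_i-\mu_n)^2$. The bounds are therefore conservative under unequal means, to the same first-order extent as the usual bound based on the sample variance.

\begin{remark}[Limits of Theorem~\ref{thm:main}]
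    \label{rem:limits}
    Untrimmed, $K$ fails at every level $\alpha\in(0,1/2)$. Let $X_1=\cdots=X_{n-1}=0$, and let $X_n$ equal $b>n$ with probability $n/b$ and zero otherwise. Then $\mu=1$, but $K(0,\ldots,0,b)=1-(1-1/b)^n<n/b$. We have not determined whether trimming one or two observations would suffice.

    Levels above $1/2$ must be excluded. For a deterministic sample with $n/2$ zeros and $n/2$ twos, $\mu=1$ and $K(X^{[3]})\to1/2$.

    Finally, \eqref{eq:loo} cannot be weakened to conditioning on the past. Let $X_i$ be $0$ or $2$ with equal probabilities until the first $k$ with $\sum_{i\le k}(X_i-1)\ge C\sqrt k$, and let $X_i=1$ afterwards. Such a $k$ exists almost surely. If $C$ is large in terms of $\alpha$, Chebyshev's inequality in \eqref{eq:K} gives $K(X^{[3]})\le\alpha$ whenever $k\le n$, so the rejection probability tends to $1$.
\end{remark}

The theorems apply directly to sampling from a population of nonnegative values, by Poisson sampling or by independent draws within any number of strata. There $X_i$ is the inverse-probability-weighted contribution of a unit or draw, $n\mu$ is the population total, and no bound on the values or weights is needed. They apply in the same way to importance sampling of a nonnegative integrand with a fixed, possibly different, proposal for each draw.

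For signed data, let $Z_1,\ldots,Z_n$ be independent with a known bound $Z_i\ge-c$, and use $X_i=Z_i+c$. If $|Z_i|\le c$, trimming lowers the sum by at most $4c$, while $n\widehat\sigma^2\le\sum_iZ_i^2+2c^2$ and $\widehat\mu\le2c$. Theorem~\ref{thm:normal} then gives, with probability at least $\Phi(z)$,
\begin{equation}
    \label{eq:linear}
    \sum_i\Ee Z_i\ \ge\ \sum_iZ_i-z\Big(\sum_iZ_i^2+2c^2\Big)^{1/2}-\bigl(4+\max\{2,z^2\}\bigr)\,c.
\end{equation}
For example, let $Y_i\in[0,1]$ be independent outcomes and $f_i\in[0,1]$ fixed predictions. A fixed-design least-squares coefficient has the form $\sum_ia_iY_i$. With $Z_i=a_i(Y_i-f_i)$ and $c=\max_i|a_i|$, inequality \eqref{eq:linear} bounds its expectation under arbitrary heteroskedasticity, whether or not the linear model is correct. If instead units with fixed potential outcomes in $[0,1]$ receive independent treatments $T_i\in\{0,1\}$ with probabilities $e_i\in[\eta,1-\eta]$, take $Z_i=(T_i-e_i)(Y_i-f_i)/(e_i(1-e_i))$ and $c=1/\eta$. Then $\frac1n\sum_i\Ee Z_i$ is the sample average treatment effect, and the individual effects may vary freely. Upper bounds follow by changing signs.

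\end{document}
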